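# Moment growth above the critical curve in symbiotic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider symbiotic branching with correlation $\rho$ on a recurrent site space, started in a constant state. Its $p$th moment is known to stay bounded exactly for $p<p_*=\pi/\arccos(-\rho)$. Blath, Döring and Etheridge conjectured that it grows subexponentially for $p=p_*$ and exponentially for every $p>p_*$. We settle this conjecture. The first assertion is always true. The second holds for all branching rates if and only if $\rho\ge-1/2$ on $\mathbb Z$ and $\mathbb R$, and if and only if $\rho>0$ on $\mathbb Z^2$. Below these thresholds there is, for every branching rate, an interval of orders $p>p_*$ with at most polynomial growth. The proofs use harmonic functions of a planar Brownian motion in a wedge.

## 1. Introduction and main results

### 1.1. Motivation

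Etheridge and Fleischmann [7] introduced the symbiotic branching model
$$
\begin{aligned}
du_t(x)&=\Delta u_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^1_t(x),\\
dv_t(x)&=\Delta v_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^2_t(x),\qquad x\in\mathbb Z^d .
\end{aligned}\tag{1.1}
$$
Here $\Delta$ generates rate one simple random walk and $\gamma>0$ is the branching rate. The pairs $(B^1(x),B^2(x))$ are independent planar Brownian motions whose coordinates have correlation $\rho$. On $\mathbb R$ one takes $\Delta=\frac12\partial_x^2$ and $\rho$-correlated space-time white noises. For $\rho=0$ this is the mutually catalytic model of Dawson and Perkins [5]. The limiting cases $\rho=-1$ and $\rho=1$ contain the stepping stone model and the parabolic Anderson model.

Throughout, $d\in\{1,2\}$, $\rho\in(-1,1)$ and $u_0=v_0\equiv1$. We put
$$w=u+v,\qquad m_p(t)=\mathbf E[w_t(0)^p].$$
By symmetry, $m_p(t)$ and $\mathbf E[u_t(0)^p]$ differ by at most a factor $2^p$. We say that $m_p$ *grows exponentially* if $\liminf_{t\to\infty}t^{-1}\log m_p(t)>0$.

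In their study of the limit $\gamma\to\infty$ for one colony, Klenke and Mytnik [11, Theorem 1.4] bound moments in the following way. The conditional mean of the state at a fixed future time is a time-changed planar Brownian motion that cannot leave the quadrant. Its moments are therefore dominated, uniformly in $\gamma$, by those of the harmonic measure. For general $\rho$ the quadrant becomes a wedge of angle $\theta$, and the harmonic measure has finite moments exactly below the order $p_*$, where
$$\theta=\arccos(-\rho),\qquad p_*=\pi/\theta. \tag{1.2}$$

Blath, Döring and Etheridge [2] showed that on $\mathbb Z$, $\mathbb Z^2$ and $\mathbb R$ the function $m_p$ is bounded if and only if $p<p_*$. For the lattice model and *integer* $p$ they also showed that the growth is subexponential if $p=p_*$, and exponential if $p>p_*$ and $\gamma$ is *large*. They then proposed the following picture [2, Section 2].

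**Conjecture.** In the recurrent case, $m_{p_*}$ grows subexponentially and $m_p$ grows exponentially for every $p>p_*$.

The conjecture is true for the second moment. By Aurzada and Döring [1], $m_2$ grows exponentially on $\mathbb Z$ and $\mathbb Z^2$ precisely when $\rho>0$. Hammer, Ortgiese and Völlering [9] recovered the critical curve at integer orders from the moment dual. For noninteger orders no moment dual is available, and to our knowledge the conjecture has remained open.

In this paper we show that the Brownian motion in the wedge also governs the moments *above* $p_*$. At these orders the harmonic measure gives no bound. However, the harmonic function of degree $p$ turns slightly negative near the sides of the wedge, and this yields an exact identity for the $p$th moment. A second, positive harmonic function of degree $p-2$ will serve as a weight that produces no Itô correction.

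### 1.2. Results

Theorems 1.1–1.4 concern the lattice model. We begin with the critical curve itself.

**Theorem 1.1** (Critical moment). *For all $\rho$ and $\gamma$, we have $m_{p_*}(t)\to\infty$ and $m_{p_*}(t)\le C(1+t)$ for some $C<\infty$.*

Above the curve, the answer depends on the position of $p_*$ relative to $1+2/d$. Equality holds for $(d,\rho)=(1,-\frac12)$ and for $(d,\rho)=(2,0)$.

**Theorem 1.2** (Exponential growth). *Assume that $d=1$ and $\rho\ge-\frac12$, or that $d=2$ and $\rho>0$. Then $m_p$ grows exponentially for every $\gamma>0$ and every $p>p_*$.*

**Theorem 1.3** (Polynomial window). *Assume that $d=1$ and $\rho<-\frac12$, or that $d=2$ and $\rho<0$. For every $\gamma>0$ there are $\delta_0>0$ and $C<\infty$ such that*
$$m_{p_*+\delta}(t)\le C\delta^{-1}(1+t)^{C\delta}\qquad\text{for all }\delta\in(0,\delta_0],\ t\ge0 .$$
*In particular, $m_{p_*}(t)=O(\log t)$.*

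The remaining case is mutually catalytic branching on $\mathbb Z^2$, where $p_*=2$. Only here does the answer depend on $\gamma$.

**Theorem 1.4** ($d=2$, $\rho=0$).

(i) *If $\gamma\le\frac12$, then $m_3(t)=O(\sqrt t)$.*

(ii) *If $\gamma>8$, then $m_p$ grows exponentially for every $p>2$.*

**Theorem 1.5** (The real line). *Theorems 1.1–1.3 hold, with $d=1$, for the model on $\mathbb R$.*

**Corollary 1.6.** *On $\mathbb Z$ and on $\mathbb R$, the conjecture holds for all $\gamma>0$ if and only if $\rho\ge-\frac12$. On $\mathbb Z^2$, it holds for all $\gamma>0$ if and only if $\rho>0$.*

We do not decide the case $d=2$, $\rho=0$ for the rates $\gamma\in(\frac12,8]$, and we do not locate the upper end of the window in Theorem 1.3.

**Remark 1.7** (The lattice window is bounded). For $q\ge2$, Itô's formula together with $\Delta u\ge-u$ and $\Delta v\ge-v$ gives
$$\tfrac{d}{dt}\mathbf E[(u_tv_t)(0)^q]\ge q\big(\gamma((1+\rho)q-1)-2\big)\,\mathbf E[(u_tv_t)(0)^q].$$
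Hence moments of large order grow exponentially. In the setting of Theorem 1.3 there are thus three regimes: bounded moments, unbounded moments of at most polynomial growth, and exponential growth.

**Remark 1.8** (Heuristics and related ideas). The critical moment behaves as though it were carried by $p_*$ independent random walks. Increasing $p$ rewards the times at which *all* of them meet. Such meetings are recurrent when $d(p_*-1)\le2$. The conjecture amounts to using the recurrence of two walks instead. The exponent $1+2/d$ also occurs in Junk's work on directed polymers in weak disorder [10].

Harmonic functions of cones as a tool for moment bounds go back to Burkholder [3]. Renewal inequalities are a standard way to prove intermittency; see, e.g., [8]. The proof of Theorem 1.4(i) is a three-particle version of the fourth moment estimates in [4], which already point to polynomial growth in that special case.

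### 1.3. Organization of the paper

In Section 2, we derive the moment identities and prove Theorem 1.1. In Section 3, we turn them into renewal inequalities and prove Theorem 1.2. Section 4 contains the multiscale argument for Theorem 1.3. Theorems 1.4 and 1.5 are proved in Sections 5 and 6.

## 2. Harmonic functions of the wedge (proof of Theorem 1.1)

### 2.1. Standard facts

Let $P_t$ be the semigroup of $\Delta$ and $g_t$ its kernel. We write $\langle u,f\rangle=\sum_xu(x)f(x)$ and $u(B)=\sum_{x\in B}u(x)$. The symbol $\mathbf E_t$ denotes an expectation in which $u,v,w$ are evaluated at time $t$. Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $\rho$.

We use three facts from [7] and [2].

**(A)** The solution exists and is unique in law. In particular, its law is translation invariant. For each $n$ there is $C=C(n,\gamma)$ with $m_n(t)\le Ce^{Ct}$.

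**(B)** For fixed $t$ and $x$, the processes $P_{t-s}u_s(x)$ and $P_{t-s}v_s(x)$, $s\le t$, are martingales. They are the stochastic integrals of $g_{t-s}(x-\cdot)$ against the noise terms in (1.1).

**(C)** For $p\ge1$, the function $m_p$ is nondecreasing. Indeed, by self-duality ([12], [7]), $\langle w_t,f\rangle$ has the law of the total mass at time $t$ of the solution started in $(f,f)$, and this total mass is a martingale.

For $r\ge1$ and $A>0$, the kernel satisfies
$$r^{-d/2}\mathbf 1_{\{|x|\le10\sqrt r\}}\lesssim g_r(x)\lesssim r^{-d/2}e^{-|x|/\sqrt r},\qquad \sum_xg_r(x)e^{A|x|/\sqrt r}\le C_A. \tag{2.1}$$
The parabolic Harnack inequality [6] gives, for $f\ge0$ and $r\ge1$,
$$P_rf(x)\lesssim P_{r'}f(y)\qquad\text{if }2r\le r'\le6r\text{ and }|x-y|\le2\sqrt r. \tag{2.2}$$

### 2.2. The moment identities

For $(u,v)\in[0,\infty)^2\setminus\{0\}$, define
$$\zeta=u+e^{i\theta}v,\qquad \alpha=\arg\zeta-\tfrac\theta2\in[-\tfrac\theta2,\tfrac\theta2].$$
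Then $|\zeta|\asymp u+v$. Since $\cos\theta=-\rho$, the operator
$$\mathcal L=\tfrac12\partial_u^2+\tfrac12\partial_v^2+\rho\,\partial_u\partial_v$$
equals $\frac12(1-\rho^2)$ times the Laplacian in the variable $\zeta$. Put
$$h_q=|\zeta|^q\cos(q\alpha),\qquad G_p=h_p-\cos(p\theta/2)\,|\zeta|^p .$$
Clearly $\mathcal Lh_q=0$. Moreover, $h_q\ge\cos(q\theta/2)|\zeta|^q>0$ for $|q|<p_*$.

From now on,
$$p=p_*+\delta,\qquad 0<\delta\le p_*/2 .$$

**Lemma 2.1.** *Uniformly in $\delta$, we have $G_p\asymp uv(u+v)^{p-2}$ and*
$$\mathcal LG_p=b_p|\zeta|^{p-2},\qquad b_p=\tfrac12(1-\rho^2)\,p^2\sin(\delta\theta/2)\asymp\delta .$$

*Proof.* The second claim follows from $\cos(p\theta/2)=-\sin(\delta\theta/2)$. For the first, write
$$G_p=2|\zeta|^p\sin\!\big(\tfrac p2(\tfrac\theta2+\alpha)\big)\sin\!\big(\tfrac p2(\tfrac\theta2-\alpha)\big). \tag{2.3}$$
Both arguments lie in $[0,3\pi/4]$. Hence the two sines are comparable to $\sin(\frac\theta2+\alpha)=v\sin\theta/|\zeta|$ and $\sin(\frac\theta2-\alpha)=u\sin\theta/|\zeta|$, respectively. $\square$

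For $t,r\ge0$, consider the martingale
$$Z_s=Z^{t,r}_s=\big(P_{r+t-s}u_s(0),\,P_{r+t-s}v_s(0)\big),\qquad s\in[0,t].$$
It starts in $(1,1)$. Its covariation matrix is $\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}\Lambda_s$, where
$$d\Lambda_s=\gamma\sum_zg_{r+t-s}(z)^2\,u_s(z)v_s(z)\,ds .$$
Thus $\zeta(Z)$ is a time-changed planar Brownian motion in the wedge, as in [11]. The positive supermartingale $h_{-1}(Z)$ shows that $Z$ never hits the origin.

Define
$$N(t,r)=\mathbf E_t\big[P_ru(0)\,P_rv(0)\,(P_rw(0))^{p-2}\big],$$
$$I(t,r)=\gamma\int_0^t\sum_zg_{r+s}(z)^2\,\mathbf E_{t-s}\big[u(z)v(z)\,(P_{r+s}w(0))^{p-2}\big]\,ds .$$

**Lemma 2.2.** *The process $G_p(Z)$ is a submartingale, and*
$$\mathbf E[G_p(Z_t)]=G_p(1,1)+b_p\,\mathbf E\int_0^t|\zeta(Z_s)|^{p-2}\,d\Lambda_s. \tag{2.4}$$
*Uniformly in $t,r,\delta$ and $\gamma$,*
$$N(t,r)\asymp1+\delta I(t,r),\qquad \mathbf E_t[(P_rw(0))^p]\asymp1+I(t,r). \tag{2.5}$$

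*Proof.* Apply Itô's formula to $G_p(Z)$ and to $|\zeta(Z)|^p$. By (A) and Doob's inequality, $\sup_s|Z_s|$ has all moments, so the localization can be removed. This gives (2.4), and the same identity for $|\zeta|^p$ with $\frac12(1-\rho^2)p^2$ in place of $b_p$. The expected integral is comparable to $I(t,r)$. Now use Lemma 2.1. $\square$

*Proof of Theorem 1.1.* The divergence follows from the unboundedness proved in [2] and from (C).

For $0<q<p_*$, the positive supermartingale $h_q(Z^{t,0})$ gives
$$m_q(t)\lesssim1/\cos(q\theta/2)\lesssim(p_*-q)^{-1}.$$
Fix an integer $n\ge p_*+1$. For $t\ge2$, put $q=p_*-1/t$ and $\beta=(p_*-q)/(n-q)\le1/t$. Hölder's inequality and (A) yield
$$m_{p_*}(t)\le m_q(t)^{1-\beta}\,m_n(t)^\beta\le Ct.\qquad\square$$

## 3. Exponential growth (proof of Theorem 1.2)

By Jensen's inequality, exponential growth of $m_p$ implies exponential growth of all higher moments. Hence it suffices to consider small $\delta$.

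### 3.1. Renewal inequalities

**Lemma 3.1.** *Let $f\ge c>0$ and $k\ge0$ be measurable, with $\int_0^\infty k>1$ and $f(t)\ge\int_0^tk(s)f(t-s)\,ds$ for all $t$. Then $f$ grows exponentially.*

*Proof.* Choose $0<a<b$ and $\lambda>0$ such that $\int_a^be^{-\lambda s}k(s)\,ds\ge1$. The bound $f(t)\ge ce^{\lambda(t-b)}$ holds on $[0,b]$. It extends to all $t$ by induction in steps of length $a$. $\square$

Let $F(t)=N(t,0)$. By (2.5), we have $F\gtrsim1$ and
$$\delta\,m_p(t)\lesssim F(t)\le m_p(t). \tag{3.1}$$

**Lemma 3.2.**

(i) *If $p\ge2$, then $F(t)\gtrsim\delta\gamma\int_0^t\|g_s\|_p^p\,F(t-s)\,ds$.*

(ii) *If $p<2$, then $F(t)\gtrsim\delta^{2/p}\gamma\int_0^tg_{2s}(0)\,F(t-s)\,ds$.*

*Proof.* (i) Insert $P_sw(0)\ge g_s(z)w(z)$ into $I(t,0)$, and use (2.5) and translation invariance.

(ii) Let $Y=P_sw(0)$. Since $p<2$, we have $uvw^{p-2}\le(uv)^{p/2}$. By Hölder's inequality, for all $\tau$ and $z$,
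$$F(\tau)\le\mathbf E_\tau\big[(uv)(z)^{p/2}\big]\le\mathbf E_\tau\big[(uv)(z)\,Y^{p-2}\big]^{p/2}\,\mathbf E_\tau[Y^p]^{1-p/2}.$$
Jensen's inequality and (3.1) give $\mathbf E_\tau[Y^p]\le m_p(\tau)\lesssim F(\tau)/\delta$. Therefore
$$\mathbf E_\tau[(uv)(z)\,Y^{p-2}]\gtrsim\delta^{2/p-1}F(\tau).$$
Insert this into $I(t,0)$ and use $\sum_zg_s(z)^2=g_{2s}(0)$. $\square$

*Proof of Theorem 1.2, except for $(d,\rho)=(1,-\frac12)$.* If $\rho>0$, then $p_*<2$ and we may take $p<2$. The kernel $g_{2s}(0)$ in (ii) is not integrable for $d\le2$.

If $d=1$ and $-\frac12<\rho\le0$, then $2\le p_*<3$ and we may take $p\le3$. The kernel in (i) satisfies $\|g_s\|_p^p\gtrsim s^{-(p-1)/2}$ for $s\ge1$, so it is not integrable either.

In both cases Lemma 3.1 applies to $F$, and $m_p\ge F$. $\square$

### 3.2. The borderline case $d=1$, $\rho=-\frac12$

Here $p_*=3$. The kernel of Lemma 3.2(i) now has total mass of order $\gamma$ as $\delta\downarrow0$, which is not enough for small $\gamma$. We gain a logarithm by counting collisions of the two types while a third particle sits at an intermediate distance.

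In this subsection, constants may depend on $\gamma$, but not on $\delta\le1$ or on the large integer $L$. Let $T=L^2$ and
$$j(t)=\mathbf E_t\big[u(0)v(0)\,w([-4L,4L])^{1+\delta}\big].$$

**Lemma 3.3.** *There are $c,C>0$ such that, for all large $L$ and all $t\ge0$,*
$$\frac1T\int_{2T}^{3T}j(t+s)\,ds\ \ge\ c\log L\cdot N(t,T)-C\,N(t+5T,T).$$

*Proof.* Let $(\mathcal F_t)$ be the underlying filtration, and put
$$\mu_s(x,y,z)=\mathbf E\big[u_{t+s}(x)\,v_{t+s}(y)\,w_{t+s}(z)\mid\mathcal F_t\big].$$

*Step 1: the symmetric part of $\mu_s$.* For $\rho=-\frac12$, the polynomial $uv(u+v)$ is annihilated by $\mathcal L$. Hence, for finitely supported $f$,
$$\langle\mu_s,f^{\otimes3}\rangle=\langle P_su_t,f\rangle\langle P_sv_t,f\rangle\langle P_sw_t,f\rangle .$$
By polarization, the symmetrization $\mu_s^{\rm sym}$ of $\mu_s$ equals that of $P_su_t\otimes P_sv_t\otimes P_sw_t$.

Let $\Pi_r=P_ru_t(0)P_rv_t(0)P_rw_t(0)$ and $Q=[-2L,2L]^3$. By (2.2),
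$$\Pi_T\lesssim\mu_s^{\rm sym}\lesssim\Pi_{6T}\qquad\text{on }Q,\text{ for }s\in[2T,3T]. \tag{3.2}$$

*Step 2: a test function.* Put
$$a=x-y,\qquad b=\frac{x+y-2z}{\sqrt3},\qquad D=\sqrt{1+a^2+b^2},\qquad \psi=-\frac{|a|}{D}.$$
The function $D$ is symmetric in $(x,y,z)$. On functions of $(a,b)$, one half of the Euclidean Laplacian of $\mathbb R^3$ acts as $\partial_a^2+\partial_b^2$. For $a\ne0$,
$$(\partial_a^2+\partial_b^2)\psi=|a|(3+D^2)D^{-5}\ge|a|D^{-3}.$$

Let $\Delta_3=\Delta_x+\Delta_y+\Delta_z$ be the lattice operator. If $a\neq0$, then $\psi$ agrees at the given point and at all its neighbours with one of the smooth functions $\pm a/D$. Their fourth derivatives are $O(D^{-4})$. Thus
$$\Delta_3\psi\ge|a|D^{-3}-CD^{-4}-C\mathbf 1_{\{x=y\}} .$$

Let $f=\psi\cdot\xi(x/L)\xi(y/L)\xi(z/L)$, where $\xi$ is smooth and $\mathbf 1_{[-1/2,1/2]}\le\xi\le\mathbf 1_{[-1,1]}$. Define the symmetric set
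$$\Omega=\big\{(x,y,z)\in[-\tfrac L2,\tfrac L2]^3:\ |x-y|,\,|y-z|,\,|x-z|\ge D/4\big\}.$$
We have $|\psi|\le1$ and $|\nabla\psi|\lesssim1/D$, and $D\lesssim L$ on $Q$. Hence
$$\Delta_3f\ge\tfrac14D^{-2}\mathbf 1_\Omega-C\big(D^{-4}+(LD)^{-1}+\mathbf 1_{\{x=y\}}\big)\mathbf 1_Q. \tag{3.3}$$
Summing over the position of one particle and over the two relative coordinates gives
$$\sum_\Omega D^{-2}\gtrsim L\log L,\qquad \sum_Q\big(D^{-4}+(LD)^{-1}\big)\lesssim L. \tag{3.4}$$

*Step 3: counting collisions.* Let $M_s=w_{t+s}([-2L,2L])$ and
$$Y_s=\sum_{|x|\le2L}\mathbf E\big[(u_{t+s}v_{t+s})(x)\,M_s\mid\mathcal F_t\big].$$
By Itô's formula, $\frac d{ds}\langle\mu_s,f\rangle$ equals $\langle\mu_s,\Delta_3f\rangle$ plus three covariation terms. Each of these is at most $C\gamma Y_s$ in absolute value. Also $\langle\mu_s,\mathbf 1_{\{x=y\}}\mathbf 1_Q\rangle=Y_s$.

All other functions on the right side of (3.3) are symmetric, so (3.2) applies to them. It also gives $|\langle\mu_s,f\rangle|\lesssim L^3\Pi_{6T}$. Integrating over $[2T,3T]$ and using (3.4), we obtain
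$$\int_{2T}^{3T}Y_s\,ds\ge L^3\big(c\log L\cdot\Pi_T-C\,\Pi_{6T}\big). \tag{3.5}$$

*Step 4: from order $3$ to order $3+\delta$.* Let $\lambda=P_Tw_t(0)$, so that $\lambda\lesssim P_{6T}w_t(0)$. We use the elementary bound
$$M_s^{1+\delta}\ge\lambda^\delta(M_s-\lambda).$$
Since $\rho<0$, fact (B) gives $\mathbf E[(u_{t+s}v_{t+s})(x)\mid\mathcal F_t]\le P_su_t(x)P_sv_t(x)$. By (2.2),
$$\lambda\int_{2T}^{3T}\sum_{|x|\le2L}\mathbf E[(u_{t+s}v_{t+s})(x)\mid\mathcal F_t]\,ds\lesssim L^3\Pi_{6T}.$$
Subtract this from (3.5), multiply by $\lambda^\delta$ and take expectations. By translation invariance,
$$5L\int_{2T}^{3T}j(t+s)\,ds\ge L^3\big(c\log L\cdot N(t,T)-C\,N(t,6T)\big).$$
Finally, $N(t,6T)\lesssim N(t+5T,T)$, because $G_p(Z^{t+5T,T})$ is a submartingale. $\square$

*Proof of Theorem 1.2 for $(d,\rho)=(1,-\frac12)$.* For $R\ge T$ and $|z|\le\sqrt R$, (2.1) gives $P_Rw(0)\gtrsim R^{-1/2}w([z-4L,z+4L])$. Hence, by (2.5),
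$$N(t,T)\gtrsim\delta\int_0^t(T+s)^{-1-\delta/2}j(t-s)\,ds. \tag{3.6}$$
Let $\delta\le1/\log T$. Then
$$\delta\int_0^\infty(T+s)^{-1-\delta/2}ds=2T^{-\delta/2}>1.$$
Choose $T_1\ge5T$ such that the same integral, taken over $[0,T_1-3T]$, is at least $1$.

Put $\bar N(t)=\int_0^tN(s,T)\,ds$ and $\bar j(t)=\int_0^tj(s)\,ds$. Integrating (3.6) and Lemma 3.3 in time yields
$$\bar N(t+T_1)\gtrsim\bar j(t+3T)\ge c\log L\cdot\bar N(t)-C\,\bar N(t+T_1).$$
The constants do not depend on $L$ or $\delta$. Therefore we can fix $L$ so large that $\bar N(t+T_1)\ge2\bar N(t)$ for all $t$ and all $\delta\le1/\log T$.

Since $N\gtrsim1$, the function $\bar N$ grows exponentially. By Jensen's inequality and (C), $\bar N(t)\le t\,m_p(t)$. $\square$

## 4. The polynomial window (proof of Theorem 1.3)

The assumptions of the theorem say that $\rho<0$ and
$$\eta:=\tfrac d2(p_*-1)-1>0 .$$
Let $\delta\le1$ and $q=p-2$. Then $0<p_*-2\le q\le p_*-1$. Uniformly in $\delta$, we therefore have
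$$h_q\asymp(u+v)^q,\qquad|\nabla h_q|\lesssim(u+v)^{q-1}. \tag{4.1}$$

For $r\ge1$, define
$$\chi_r(x)=r^{-d/2}\exp\Big(-\sqrt{1+|x|^2/r}\Big),\qquad J(t,r)=\mathbf E_t\big[u(0)v(0)\langle w,\chi_r\rangle^q\big].$$
Note that
$$|\Delta\chi_r|\lesssim\chi_r/r,\qquad \chi_r(x)\le e^{|z|/\sqrt r}\chi_r(x-z). \tag{4.2}$$

Fix a time horizon $T$ and put
$$N^*(r)=\sup_{t\le T,\ r'\ge r}N(t,r'),\qquad A(r)=\gamma r^{-d/2}\sup_{t_0\le T}\int_{t_0}^{(t_0+r)\wedge T}J(t,r)\,dt .$$
The quantity $A(r)$ measures the branching in a time window of length $r$, weighted by the mass at distance $\sqrt r$.

We will bound $N$ by $\delta$ times the values of $A$ at larger scales. We will then bound $A$ by $N^*$ and a small multiple of $A$ at a smaller scale.

### 4.1. Two estimates between scales

**Lemma 4.1.** *For $t\le T$ and $r\ge1$,*
$$I(t,r)\lesssim\sum_{j\ge1:\ 2^{j-1}r\le r+T}A(2^jr).$$

*Proof.* By (2.1) and (4.2), for $R\ge1$,
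$$P_Rw(0)\lesssim e^{|z|/\sqrt R}\langle w,\chi_R(\cdot-z)\rangle,\qquad \sum_zg_R(z)^2e^{q|z|/\sqrt R}\lesssim R^{-d/2}.$$
Translation invariance now gives
$$I(t,r)\lesssim\gamma\int_0^t(r+s)^{-d/2}J(t-s,r+s)\,ds.$$
Split the integral according to $r+s\in[2^{j-1}r,2^jr]$. On this interval, $\chi_{r+s}\lesssim\chi_{2^jr}$. $\square$

Let $B_r=\{x:|x|\le6\sqrt r\}$.

**Lemma 4.2.** *For $t\le T$ and $r\ge1$,*
$$\mathbf E_t\big[u(B_r)v(B_r)\langle w,\chi_r\rangle^q\big]\lesssim r^dN^*(r).$$

*Proof.* Decompose space into annuli of width $\sqrt r$. By the lower bound in (2.1),
$$\langle w,\chi_r\rangle\lesssim\sum_{j\ge1}e^{-j}j^dP_{j^2r}w(0)\lesssim\sup_{j\ge1}e^{-j/2}P_{j^2r}w(0).$$
For every $j\ge1$ we also have $u(B_r)\lesssim j^dr^{d/2}P_{j^2r}u(0)$, and likewise for $v$. Thus the expectation is at most a constant times
$$r^d\sum_{j\ge1}j^{2d}e^{-qj/2}N(t,j^2r).\qquad\square$$

The next proposition is the main step. It uses the harmonicity of $h_q$ and the sign of $\rho$.

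**Proposition 4.3.** *There is $C_0=C_0(d,\rho)$ such that, for all integers $K\ge2$ and all $r\ge K$,*
$$A(r)\le C_0K\,N^*(r)+C_0K^{-\eta}A(r/K).$$

*Proof.* Put $\ell=\sqrt r$ and $\ell'=\sqrt{r/K}\ge1$. Let $\xi$ be smooth with $\mathbf 1_{\{|x|\le1\}}\le\xi\le\mathbf 1_{\{|x|\le2\}}$. Define $f(x,y)=\xi(x/\ell)\,\xi((x-y)/\ell')$ and
$$\Phi_s=\sum_{x,y}f(x,y)u_s(x)v_s(y),\qquad H_s=h_q\big(\langle u_s,\chi_r\rangle,\langle v_s,\chi_r\rangle\big),\qquad M_s=\langle w_s,\chi_r\rangle .$$
Since the martingale $Z^{T,1}$ never hits the origin, $M_s>0$ for all $s\le T$. By (4.1), $H_s\asymp M_s^q$.

We apply Itô's formula to $\Phi_sH_s$. There are three contributions.

*The drift of $\Phi$.* We have $|(\Delta_x+\Delta_y)f|\lesssim(K/r)\mathbf 1_{B_r\times B_r}$, and $f(z,z)=1$ for $|z|\le\ell$. As $\rho<0$, the drift is at most
$$C\frac Kr\,u(B_r)v(B_r)-|\rho|\gamma\sum_{|z|\le\ell}u(z)v(z).$$

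*The drift of $H$.* The second order term vanishes because $\mathcal Lh_q=0$. By (4.1) and (4.2), the first order term is $O(M^q/r)$. Note also that $\Phi\le u(B_r)v(B_r)$.

*The covariation.* Put $M'_z=r^{-d/2}w(\{y:|y-z|\le2\ell'\})$. By (4.1),
$$\Big|\frac{d\langle\Phi,H\rangle_s}{ds}\Big|\lesssim\gamma\sum_{|z|\le4\ell}u(z)v(z)\,M'_z\,M^{q-1}.$$
For $|z|\le4\ell$ we have $M'_z\lesssim M$. Distinguishing the cases $M'_z\le\varepsilon M$ and $M'_z>\varepsilon M$, we get, for every $\varepsilon\in(0,1)$,
$$M'_zM^{q-1}\le\varepsilon M^q+C\varepsilon^{-q}(M'_z)^q .$$
Furthermore, for such $z$,
$$M\asymp\langle w,\chi_r(\cdot-z)\rangle,\qquad M'_z\lesssim K^{-d/2}\langle w,\chi_{r/K}(\cdot-z)\rangle .$$

All integrands in the stochastic integrals are bounded by polynomials in the masses. By (A), these integrals are martingales. Taking expectations and using translation invariance and Lemma 4.2, we find
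$$\frac d{ds}\mathbf E[\Phi_sH_s]\le CKr^{d-1}N^*(r)-(c-C\varepsilon)\gamma r^{d/2}J(s,r)+C\varepsilon^{-q}K^{-dq/2}\gamma r^{d/2}J(s,r/K).$$
Here $c$ and $C$ depend only on $d$ and $\rho$. Fix $\varepsilon$ with $C\varepsilon\le c/2$.

Integrate over $W=[t_0,(t_0+r)\wedge T]$. At the right endpoint, $\Phi H\ge0$. At the left endpoint, $\mathbf E[\Phi H]\lesssim r^dN^*(r)$ by Lemma 4.2. Dividing by $r^d$ gives
$$\gamma r^{-d/2}\int_WJ(s,r)\,ds\lesssim KN^*(r)+K^{-dq/2}\,\gamma r^{-d/2}\int_WJ(s,r/K)\,ds .$$
The interval $W$ is covered by $K$ intervals of length $r/K$. Hence the last term is at most $K^{1-d/2-dq/2}A(r/K)$. The exponent equals $1-\frac d2(p-1)\le-\eta$. $\square$

### 4.2. Closing the recursion

*Proof of Theorem 1.3.* Fix $K$ such that $C_0K^{-\eta/2}\le\frac12$. From here on, constants may depend on $K$ and $\gamma$, but not on $T$, $\delta$ or $\kappa$. For $0<\kappa\le\min(1,\eta/2)$, define
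$$\omega(r)=(1+T/r)^\kappa,\qquad \Theta=\sup_{r\ge1}\frac{A(r)}{\omega(r)}.$$
Hölder's inequality and (C) give $J(t,r)\lesssim m_p(T)$ for $t\le T$. Hence $\Theta<\infty$.

Summing the geometric series in Lemma 4.1 yields
$$I(t,r)\le C\,\Theta\,\omega(r)/\kappa. \tag{4.3}$$
Since $\omega$ is decreasing and at least $1$, (2.5) implies
$$N^*(r)\le C(1+\delta\Theta/\kappa)\,\omega(r). \tag{4.4}$$

For $1\le r\le K$, Lemma 4.2 directly gives $A(r)\le CN^*(r)$. For $r\ge K$, we use Proposition 4.3 and $\omega(r/K)\le K^{\eta/2}\omega(r)$. Together with (4.4), this shows that
$$\Theta\le C_1(1+\delta\Theta/\kappa)+\tfrac12\Theta .$$

Choose $\kappa=4C_1\delta$, which is admissible if $\delta\le\delta_0$ and $\delta_0$ is small enough. Then $\Theta\le4C_1$. Since $w(0)\lesssim P_1w(0)$, (2.5) and (4.3) give
$$m_p(T)\lesssim1+I(T,1)\le C\delta^{-1}(1+T)^{4C_1\delta}.$$
As $T$ was arbitrary, this is the first claim. For the second, take $\delta=1/\log T$ and apply Jensen's inequality. $\square$

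## 5. Mutually catalytic branching on $\mathbb Z^2$ (proof of Theorem 1.4)

Let $d=2$ and $\rho=0$.

*Proof of* (i). Define
$$\Gamma(t,r)=\sup_y\mathbf E_t[u(0)v(0)P_rw(y)]\le m_3(t).$$
Apply Itô's formula to the product of the martingales $P_{t-s}u_s(0)$, $P_{t-s}v_s(0)$ and $P_{r+t-s}w_s(y)$. The first two are orthogonal, so
$$\mathbf E_t[u(0)v(0)P_rw(y)]=2+\gamma\int_0^t\sum_zg_s(z)g_{r+s}(y-z)\,\mathbf E_{t-s}[u(z)v(z)P_sw(0)]\,ds .$$
Since $g_{2s+r}(y)\le g_{2s+r}(0)$, it follows that
$$\Gamma(t,r)\le2+\gamma\int_0^tg_{2s+r}(0)\,\Gamma(t-s,s)\,ds. \tag{5.1}$$

Fourier inversion and $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ give $g_s(0)\le\pi/(4s)$. Also
$$\int_0^\infty\frac{ds}{\sqrt s\,(2s+r)}=\frac{\pi}{\sqrt{2r}}.$$
Let $\Theta$ be the supremum of $\sqrt{r/T}\,\Gamma(t,r)$ over $t\le T$ and $0<r\le T$. It is finite, and (5.1) gives
$$\Theta\le2+\frac{\gamma\pi^2}{4\sqrt2}\,\Theta .$$
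For $\gamma\le\frac12$, this implies $\Theta\le16$. By (2.5) with $p=3$,
$$m_3(T)\lesssim1+\int_0^Tg_{2s}(0)\sqrt{T/s}\,ds\lesssim1+\sqrt T.\qquad\square$$

*Proof of* (ii). We repeat Lemma 3.2(i), keeping track of the constants as $\delta\downarrow0$. We have $b_p\sim\pi\delta/2$. By (2.3), $G_p=(2+o(1))\,uv\,|\zeta|^\delta$, uniformly on the quadrant. Moreover,
$$\big|\zeta\big(P_su(0),P_sv(0)\big)\big|\ge g_s(z)\,\big|\zeta\big(u(z),v(z)\big)\big| .$$
Hence, by (2.4), the function $f(t)=\mathbf E_t[G_p(u(0),v(0))]$ satisfies $f\ge G_p(1,1)>0$ and
$$f(t)\ge\big(\tfrac\pi4+o(1)\big)\,\delta\gamma\int_0^t\|g_s\|_p^p\,f(t-s)\,ds .$$

By the local central limit theorem, $\|g_s\|_p^p\sim p^{-1}(\pi s)^{1-p}$ as $s\to\infty$, uniformly in $p\in[2,3]$. Thus
$$\delta\int_0^\infty\|g_s\|_p^p\,ds\longrightarrow\frac1{2\pi}\qquad\text{as }\delta\downarrow0,$$
and the total mass of the kernel tends to $\gamma/8$. If $\gamma>8$, then Lemma 3.1 applies for all small $\delta$. Larger $p$ follow by Jensen's inequality. $\square$

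## 6. The real line (proof of Theorem 1.5)

Replace sums over sites by integrals. Facts (A)–(C) remain valid; for (C), let $f$ approximate a point mass. The bounds (2.1) and (2.2) now hold for all $r>0$. Section 2, Lemma 3.2(ii), Lemmas 4.1 and 4.2 and Proposition 4.3 carry over unchanged, the last three for all $r>0$.

The lattice structure was used in three other places, which we now treat.

**Theorem 1.2 for $-\frac12<\rho\le0$.** We need a substitute for Lemma 3.2(i) when $2<p\le3$. We have
$$\int_0^\infty\|g_s-g_{s+\varepsilon}\|_2^2\,ds\lesssim\sqrt\varepsilon .$$
Therefore (B), (C) and the inequalities of Burkholder and Minkowski give
$$\mathbf E_t\big[|w(z)-P_\varepsilon w(z)|^p\big]\lesssim(\gamma^2\varepsilon)^{p/4}m_p(t).$$

On the event $\{P_\varepsilon w(z)<w(z)/2\}$, we have $uvw^{p-2}\le w^p\le2^p|w-P_\varepsilon w|^p$ at $z$. By (3.1), we can thus fix $\varepsilon=\varepsilon(\delta,\gamma)\le1$ such that this event contributes at most $F(t)/2$ to $F(t)$. Consequently,
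$$\mathbf E_t\big[u(z)v(z)(P_\varepsilon w(z))^{p-2}\big]\gtrsim F(t).$$

For $s\ge2$ and $|z|\le\sqrt s$, we have $g_s\gtrsim\sqrt{\varepsilon/s}\;g_\varepsilon(\cdot-z)$. By (2.5), for some $c=c(\delta,\gamma)>0$ and all $t\ge2$,
$$F(t)\ge c\int_2^ts^{-(p-1)/2}F(t-s)\,ds .$$
The kernel is not integrable, so Lemma 3.1 applies.

**Theorem 1.2 for $\rho=-\frac12$.** In the proof of Lemma 3.3, inequality (3.3) now holds in the sense of distributions, with $\delta_0(x-y)$ in place of $\mathbf 1_{\{x=y\}}$. Indeed, the singular part of $(\partial_a^2+\partial_b^2)\psi$ is $-2D^{-1}\delta_0(a)$. Since $\mu_s$ is continuous, the formula for $\frac d{ds}\langle\mu_s,f\rangle$ extends to this $f$ by mollification. The rest of Section 3.2 is unchanged.

**Theorem 1.3.** By Hölder's inequality,
$$A(r)\lesssim\gamma\min(r,T)\,r^{-1/2}\,m_p(T). \tag{6.1}$$
Hence $\Theta=\sup_{r>0}A(r)/\omega(r)$ is finite. Proposition 4.3 holds for all $r>0$, so the argument of Section 4.2 gives $\Theta\le4C_1$ with $\kappa=4C_1\delta$.

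The proof of Lemma 4.1 also shows that
$$I(T,0)\lesssim\sum_{j\in\mathbb Z:\ 2^{j-1}\le T}A(2^j).$$
Use (6.1) for $2^j\le r_0$, and the bound on $\Theta$ for the remaining terms. By (2.5),
$$m_p(T)\lesssim1+\gamma\sqrt{r_0}\,m_p(T)+\Theta\,\omega(r_0)/\kappa .$$
For $r_0=r_0(\rho,\gamma)$ small, the second term can be absorbed into the left side. This proves the claim. $\square$
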